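# Outer Space Is Not Hierarchically Hyperbolic

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that for $n\ge 3$, Outer Space with the symmetrized Lipschitz metric is not quasi-isometric to a coarse median space of finite rank. In particular, unlike Teichmüller space, it is not hierarchically hyperbolic. We also prove that finitely many actions on hyperbolic spaces cannot measure expansion factors, and that the divergence of Outer Space is exactly quadratic.

## Introduction

Much of the work on the Lipschitz metric $d$ on Outer Space $\mathcal X_n$ takes Teichmüller space as its model. The large scale geometry of Teichmüller space is assembled from hyperbolic pieces. Building on Masur and Minsky [MM], Rafi [Ra] expressed the Teichmüller distance as a sum of distances in curve complexes and horoballs. This structure makes Teichmüller space *hierarchically hyperbolic*, and hence *coarse median* of finite rank [BHS], [Bo1].

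Several of the ingredients exist for $\mathcal X_n$. Algom-Kfir [AK] proved that axes of fully irreducible automorphisms are strongly contracting, and that projections to them satisfy a Behrstock inequality. Bestvina and Feighn proved that the free factor complex is hyperbolic [BF1] and constructed subfactor projections [BF2]. It is natural to ask whether these fit into a hierarchy for the Lipschitz metric.

The group $\mathrm{Out}(F_n)$ is not hierarchically hyperbolic for $n\geq 3$, because its Dehn function is too large [BHS, Corollary 7.6]. That argument says nothing about Outer Space, where twisting by a word of length $N$ costs only about $\log N$. We show that Outer Space has an obstruction of its own. Write $d_s(x,y)=d(x,y)+d(y,x)$.

**Theorem A.** *For $n\ge3$, the space $(\mathcal X_n,d_s)$ is not quasi-isometric to any coarse median space of finite rank.*

**Corollary.** *For $n\ge 3$, Outer Space has no hierarchically hyperbolic structure, equivariant or not. It is not quasi-isometric to a finite dimensional CAT(0) cube complex or to a Teichmüller space.*

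We construct an asymptotic cone of dimension $2n-2$ whose top dimensional flats branch along three linearly dependent hyperplanes. Bowditch's description of such flats in median spaces [Bo2] forbids this. The strategy is Haettel's, who showed that irreducible symmetric spaces and thick affine buildings of higher rank are not coarse median [Ha]. Munro and Petyt [MP] developed branching flats into a general obstruction. What is new here is the description of the cone. It rests on a model for part of the thin region of $\mathcal X_n$, which plays the role of Minsky's product regions [Mi].

One might ask for less than a hierarchy. The construction of Bestvina, Bromberg and Fujiwara [BBF] embeds Teichmüller space in a finite product of hyperbolic spaces, equivariantly for a finite index subgroup. For Outer Space this fails already on one orbit. Let $\lambda(\phi)$ denote the exponential growth rate of $\phi$.

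**Theorem B.** *Let $n\ge3$, and let a finite index subgroup $G<\mathrm{Out}(F_n)$ act by isometries on geodesic hyperbolic spaces $Y_1,\dots,Y_m$. Let $\tau(\phi)$ be the sum of the stable translation lengths of $\phi$. Then either $\tau(\phi)>0$ for some $\phi$ with $\lambda(\phi)=1$, or there are fully irreducible $\phi_k\in G$ with $\tau(\phi_k)/\log\lambda(\phi_k)\to0$. In particular, no $G$-orbit in $(\mathcal X_n,d_s)$ embeds equivariantly and quasi-isometrically in $\prod Y_i$.*

There is one respect in which the analogy is exact. Algom-Kfir proved that the divergence of $\mathcal X_n$ is at least quadratic, and left its order open [AK, §6]. Divergence is quadratic for Teichmüller space [DR], and at most quadratic for the group $\mathrm{Out}(F_n)$ [BD].

**Theorem C.** *For $n\ge3$, the divergence of Outer Space is quadratic.*

Theorems A and B are obstructions. We do not decide whether Outer Space is nonpositively curved in some weaker sense, for instance whether it has a bounded quasi-geodesic bicombing.

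The sections are arranged as follows.

- Section 1 collects the results we quote.
- Section 2 describes the graphs near certain very thin points and estimates their distances.
- Section 3 bounds the dimension of an asymptotic cone and constructs flats in it.
- Section 4 proves Theorem A.
- Sections 5 and 6 prove Theorems B and C. They do not use Sections 2–4.

*Conventions.* Throughout, $n\ge 3$ and $\nu=2n-2$. Dimension means topological dimension.

## 1. Preliminary notions

### The Lipschitz metric

A point of $\mathcal X_n$ is a marked metric graph of rank $n$, up to scaling. For graphs $x,y$ of any volume, put
$$\Lambda(x,y)=\sup_\alpha\frac{\ell(\alpha,y)}{\ell(\alpha,x)},$$
where $\alpha$ ranges over nontrivial conjugacy classes. This is the least Lipschitz constant of a difference of markings $x\to y$. For representatives of volume one, $d(x,y)=\log\Lambda(x,y)$, and any two points are joined by a directed $d$-geodesic [FM]. The formula
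$$d_s(x,y)=\log\big(\Lambda(x,y)\Lambda(y,x)\big)$$
holds for any scaling.

Multiplying each edge length by a factor in $[1/\kappa,\kappa]$ moves a graph by at most $2\log\kappa$ in $d_s$. A straight segment in a simplex is a $d_s$-geodesic. Indeed, lengths of loops are linear along it, so the same loops are extremal for all of its subsegments.

### Asymmetry

**Theorem 1.1** ([AKB]). *There are a constant $A$ and a function $\Psi:\mathcal X_n\to\mathbb R$ such that*
$$d(x,y)\le A\,d(y,x)+(A+1)\big(\Psi(x)-\Psi(y)\big).$$

Up to a positive factor less than one, $-\Psi$ is the average of the logarithms of the lengths of shortest loops in the nonzero $\mathbb Z/2$-homology classes of double covers. Hence $\Psi$ is bounded below and is $1$-Lipschitz for $d_s$. Summing the inequality over a partition of a path gives the first statement below. The lower bound on $\Psi$ gives the second.

**Corollary 1.2.**

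1. *A path from $x$ to $y$ of directed length $L$ has $d_s$-length at most $(A+1)(L+d_s(x,y))$.*
2. *For fixed $x_0$ there is $C$ with $d_s(x_0,y)\le (A+1)\,d(y,x_0)+C$ for all $y$.*

In particular $d_s$ is bi-Lipschitz to a length metric, so Theorem A does not hold merely for lack of paths.

### Median spaces

A metric space is *median* if for any three points there is a unique point lying metrically between each two of them. A subset is *convex* if it contains every point between two of its points. The *rank* is the supremum of those $k$ for which $\{0,1\}^k$ embeds as a median subalgebra.

A *$\nu$-block* is a convex subset isometric to an $\ell^1$-product of $\nu$ nondegenerate compact intervals. A closed convex subset of a block is a *box*, that is, a product of closed subintervals, possibly degenerate.

A geodesic space is *coarse median of finite rank* if it has a coarsely Lipschitz ternary operation which, on finite sets, is approximated by the medians of CAT(0) cube complexes of bounded dimension. See [Bo1] for the definition. Hierarchically hyperbolic spaces have this property [BHS, Theorem 7.3], and so do finite dimensional CAT(0) cube complexes. We use only the following two consequences of the definition.

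**Theorem 1.3** (Bowditch).

1. *Every asymptotic cone of a coarse median space of finite rank is bi-Lipschitz to a complete, path connected median metric space* ([Bo1, Theorem 2.3], [Bo2, Theorem 6.9]).
2. *In a complete median metric space of rank at most $\nu$, every closed subset homeomorphic to $\mathbb R^\nu$ is a locally finite union of $\nu$-blocks* ([Bo2, Proposition 1.2]).

**Lemma 1.4.** *If all compact subsets of a path connected median metric space have dimension at most $\nu$, then its rank is at most $\nu$.*

*Proof.* Given a median cube $\{0,1\}^k$, the interval between two opposite corners is the product of the $k$ intervals spanned by the edges at one corner. Each factor is a retract of the space, so it contains an arc. Thus the space contains a $k$-cell. ∎

## 2. A model for the thin part

### 2.1. Lollipop graphs

Fix a basis $a_1,\dots,a_n$ of $F_n$, and put $A_j=\langle a_1,\dots,a_j\rangle$. A basis $c=(c_1,\dots,c_n)$ is *triangular* if
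$$c_1=a_1,\qquad c_2=a_1^{p}a_2,\qquad c_j=u_ja_ju_j^{-1}\quad(j\ge3),$$
with $p\in\mathbb Z$ and $u_j\in A_{j-1}$.

**Definition 2.1.** Let $c$ be triangular. Let $l_j,b_j$, for $2\le j\le n$, be numbers with
$$1\le l_2\le b_2\le b_3\le\dots\le b_n,\qquad 0<l_j\le b_j.$$
The *lollipop graph* $G(c;l,b)$ has a base vertex $o$ and a loop of length $1$ at $o$ representing $c_1$. For each $j\ge2$ it has an edge of length $b_j$, the $j$-th *stick*, from $o$ to a loop of length $l_j$. This lollipop represents $c_j$.

For a lollipop graph $y$ and $g\in F_n$, let $|g|_y$ be the length of the reduced loop at $o$ representing $g$.

Let $y=G(c;l,b)$ and $y'=G(c';l,b)$ have the same parameters. Write $c_2'=a_1^pc_2$, and $c_j'=w_jc_jw_j^{-1}$ with $w_j=u'_ju_j^{-1}$ for $j\geq3$. Define
$$D_2(y,y')=\begin{cases}(b_2+|p|)/l_2& p\ne0,\\ 1&p=0,\end{cases}\qquad D_j(y,y')=\max\{1,|w_j|_y/b_j\},$$
and let $D=\max_jD_j$.

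**Lemma 2.2.**

1. *For $j\geq 2$ and $g\in A_j$, we have $|g|_y\le 3\max_{i\le j}D_i(y,y')\,|g|_{y'}$.*
2. *$D(y,y')/7\le\Lambda(y',y)\le3D(y,y')$.*

*Proof.* Define a based difference of markings $y'\to y$ as follows.

- It is an isometry on the first loop, and on the second lollipop if $p=0$.
- If $p\ne0$, it collapses the second stick to $o$ and sends the second loop over the based loop $a_1^pc_2$. The slope is $(|p|+2b_2+l_2)/l_2\le3D_2$.
- For $j\ge3$, it sends the $j$-th stick over $w_j$ followed by the $j$-th stick, with slope at most $2D_j$. It is an isometry on the $j$-th loop.

This proves (1) and the upper bound in (2).

Put $\Lambda=\Lambda(y',y)$. Since $a_1$ has length $1$ in both graphs, $\Lambda\ge1$. If $p\neq0$, then $c_2'$ has length $l_2$ in $y'$ and length $|p|+2b_2+l_2$ in $y$. So in all cases $D_2\le\Lambda$ and $|p|\le\Lambda l_2$.

Now let $j\ge3$ and work in the universal cover of $y$. The axis of $c_j'$ is joined to the minimal $A_{j-1}$-subtree by a stick attached at $w_jo$. For $g\in\{a_1,c_2'\}$ we therefore have
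$$2\operatorname{dist}(w_jo,\operatorname{Axis}(g))\le\ell(gc_j',y)\le\Lambda\,\ell(gc'_j,y')\le6\Lambda b_j.$$
The nearest point projection of $\operatorname{Axis}(c_2')$ to $\operatorname{Axis}(a_1)$ is the segment $[o,a_1^po]$. A point within $R$ of both axes is thus within $2R+|p|$ of $o$. Hence $|w_j|_y\le6\Lambda b_j+|p|\le7\Lambda b_j$. ∎

Suppose that $c$ and $c'$ differ only in the second entry, or only in the third. Then $D$ is symmetric in $y$ and $y'$, so
$$d_s(y,y')=2\log D(y,y')+O(1).\tag{2.1}$$

Many small moves that keep the parameters fixed cannot add up to a large one.

**Lemma 2.3.** *Let $y_0,\dots,y_N$ be lollipop graphs with the same parameters, and suppose $d_s(y_{i-1},y_i)\le r$ for all $i$. Then*
$$d_s(y_0,y_N)\le4n\,(r+\log 7N).$$

*Proof.* Put $L=7Ne^r$. By Lemma 2.2, $D\le L/N$ for consecutive graphs, in either order. We show by induction on $j$ that $D_j(y_i,y_{i'})\le L^{2j-2}$ for all $i,i'$.

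If the exponent $p$ of the pair $(y_i,y_{i'})$ is nonzero, then so is the exponent of some consecutive pair. Hence $b_2/l_2\le L$. Exponents add along the chain, so $|p|/l_2\le L$. Thus $D_2\le2L\le L^2$.

For $j\ge3$, the element $w_j$ of the pair $(y_i,y_{i'})$ is a product of at most $N$ elements of $A_{j-1}$. Each has length at most $(L/N)b_j$ in one of the graphs of the chain. By induction and Lemma 2.2(1), each has length at most $3L^{2j-4}(L/N)b_j$ in $y_i$. So $D_j\le3L^{2j-3}\le L^{2j-2}$.

Both Lipschitz constants between $y_0$ and $y_N$ are now at most $3L^{2n-2}$, and the lemma follows. ∎

### 2.2. Nearby graphs are close to lollipop graphs

Put $E=E_k=e^{k^2}$. Let $x_k$ be the lollipop graph with basis $a$ and parameters
$$l_j=E,\qquad b_j=E^{j-1}\qquad(2\le j\le n).$$

**Proposition 2.4.** *There is $C_0=C_0(n)$ with the following property. For every $C$ and all sufficiently large $k$, each $y$ with $d_s(x_k,y)\le Ck$ is within $d_s$-distance $C_0$ of a lollipop graph.*

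*Proof.* Scale $y$ so that $\ell(a_1,y)=1$. The length of each conjugacy class in $y$ then agrees with its length in $x_k$ up to the factor $\kappa=e^{Ck}=E^{o(1)}$.

Let $\Gamma_j$ be the core of the cover of $y$ corresponding to $A_j$. A $\kappa$-Lipschitz map $x_k\to y$ lifts to the covers, and the image of the core contains the core. Hence $\operatorname{vol}\Gamma_j\le2n\kappa E^{j-1}$.

*Step 1: the cores embed.* Fix $j<n$. Consider the image of $\Gamma_j$ in $y$. If $j\ge2$, add to it the immersed circles representing the $a_i$ with $i>j$. Let $\Delta$ be a component of this union. Its volume is at most $V=3n\kappa E^{j-1}$.

The group $\pi_1\Delta$ has a generating set whose elements and pairwise products have length at most $4V$ in $y$. For large $k$ they have length less than $E^j$ in $x_k$. Every class that short in $x_k$ is elliptic in the splitting
$$F_n=A_j*\langle a_{j+1}\rangle*\dots*\langle a_n\rangle.\tag{2.2}$$
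By Serre's lemma, $\pi_1\Delta$ is conjugate into one factor.

On the other hand, $\pi_1\Delta$ contains a conjugate of the factor belonging to each image that lies in $\Delta$. The factors form a malnormal family. So $\Delta$ is a single image, and the immersion onto $\Delta$ is an isomorphism on fundamental groups. Such an immersion is an embedding.

Thus $\Gamma_1\subset\Gamma_2\subset\dots\subset\Gamma_n=y$ are subgraphs. For $j\ge3$, the circle $a_j$ is embedded and disjoint from $\Gamma_{j-1}$.

*Step 2: the shape of $y$.* For $j\ge3$, the graph $\Gamma_j$ is connected, has rank $j$ and has no vertices of valence one. It is therefore the union of $\Gamma_{j-1}$, the circle $a_j$, and a single arc joining them.

A barbell loop across this arc is not elliptic in the splitting (2.2) with index $j-1$. Its length is therefore at least $E^{j-1}/\kappa$. So for large $k$ the arc has length at least $E^{j-1}/3\kappa$. This exceeds both $\operatorname{vol}\Gamma_{j-1}$ and $\ell(a_j,y)$.

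Likewise $\Gamma_2$ is obtained from the circle $\Gamma_1$ by attaching either an arc at both ends or a lollipop. The arc, or the loop of the lollipop, has length at least $E/\kappa-1$.

*Step 3: sliding.* Choose $o\in\Gamma_1$. For $j=n,n-1,\dots,3$, slide the foot of the $j$-th arc to $o$ along a path in $\Gamma_{j-1}$ shorter than that arc.

If $\Gamma_2$ contains an attached lollipop whose stick is at least as long as its loop, slide its foot to $o$ as well. Otherwise collapse the stick, if there is one, and slide both ends of the resulting arc to $o$. Then replace this petal by a lollipop whose stick and loop both have the length of the petal.

Each of these boundedly many moves is realized by $3$-Lipschitz maps in both directions. The resulting lengths satisfy the inequalities of Definition 2.1.

*Step 4: the marking.* Conjugate the resulting basis $c$ so that $c_1=a_1$. The subgroup $\langle c_1,\dots,c_j\rangle$ is a conjugate of $A_j$ containing $a_1$, so it equals $A_j$.

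An element that freely complements $A_{j-1}$ in $A_j$ has the form $ua_j^{\pm1}v$ with $u,v\in A_{j-1}$ (see [BFH, §3.2]). Orient the loops so that the exponent is $1$. For $j\ge3$ the element $c_j$ is conjugate to $a_j$, which forces $v=u^{-1}$. Finally $c_2=a_1^pa_2a_1^q$, and conjugating the whole basis by $a_1^q$ makes it triangular. ∎

## 3. An asymptotic cone of Outer Space

Fix a nonprincipal ultrafilter $\omega$, and let
$$M=\lim_\omega\,(\mathcal X_n,\ d_s/k,\ x_k).$$
By Proposition 2.4, every point of $M$ is represented by a sequence of lollipop graphs.

### 3.1. The dimension of the cone

Scale a graph $y$ so that $\ell(a_1,y)=1$. Let $s_j(y)$ be the length of a shortest class carried by $A_j$ but not by $A_{j-1}$. Let $v_j(y)$ be the volume of the core of $A_j$. The functions $\log s_j$ and $\log v_j$ are $1$-Lipschitz for $d_s$. On a lollipop graph, $s_j=l_j$ and $b_j\le v_j\le2nb_j$.

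We obtain a Lipschitz map $\pi:M\to\mathbb R^\nu$ with coordinates
$$\xi_j=\lim_\omega\frac1k\log\frac{s_j}{E},\qquad\eta_j=\lim_\omega\frac1k\log\frac{v_j}{E^{j-1}}\qquad(2\le j\le n).$$
Its image lies in the half-space $H=\{\xi_2\le\eta_2\}$.

**Proposition 3.1.** *The fibers of $\pi$ are totally disconnected. Hence every compact subset of $M$ has dimension at most $\nu$.*

*Proof.* Let $z,z'$ lie in a connected subset of a fiber, and let $\epsilon>0$. There is a chain $z=z_0,\dots,z_N=z'$ in the fiber with steps shorter than $\epsilon$.

Represent its points by sequences of lollipop graphs. Their parameters agree up to factors $e^{o(k)}$ along $\omega$. We may therefore make the parameters equal without changing the points represented.

Apply Lemma 2.3 with $r=\epsilon k$, and divide by $k$. Since $N$ is fixed, the distance from $z$ to $z'$ is at most $4n\epsilon$. Thus $z=z'$.

A map with zero-dimensional fibers cannot lower the dimension of a compact metric space, by Hurewicz's theorem. This gives the second statement. ∎

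### 3.2. Branching flats

Call a subset of $M$ a *flat* if it is closed and homeomorphic to $\mathbb R^\nu$.

Let $c=(c^k)$ be a sequence of triangular bases. Assume that the graph with basis $c^k$ and the parameters of $x_k$ lies within $O(k)$ of $x_k$. For $t=(\xi,\eta)\in H$, let $\sigma_c(t)\in M$ be represented by the lollipop graphs with bases $c^k$ and parameters
$$l_j=Ee^{k\xi_j},\qquad b_j=E^{j-1}e^{k\eta_j}.$$
These satisfy Definition 2.1 for large $k$. The map $\sigma_c:H\to M$ is Lipschitz and $\pi\circ\sigma_c=\mathrm{id}$. So $\sigma_c$ is a closed embedding. We call its image a *page*.

Let $P$ be the page of the constant sequence $a$. We identify $P$ with $H$, and write $S=\{\xi_2=\eta_2\}$ for its boundary.

**Proposition 3.2.** *There are flats $\Phi,\Phi'$ with $\Phi\cap\Phi'=P$. For every $s\in\mathbb R$ there are flats $\Phi_1,\Phi_2$ with*
$$P\cap\Phi_1=\{t\in H:\xi_2\le\eta_3-s\},\qquad P\cap\Phi_2=\{t\in H:\eta_2\le\eta_3-s\}.$$

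*Proof.* Suppose that two sequences of bases differ only in the second entry, by a fixed nonzero power of $a_1$. By (2.1), their points over $t$ are at distance $2(\eta_2-\xi_2)$. So their pages meet exactly along their boundaries, and the union of the two pages is a flat.

For $p=0,1,2$, let $P_p$ be the page of $(a_1,a_1^pa_2,a_3,\dots,a_n)$. Thus $P_0=P$. Take $\Phi=P_0\cup P_1$ and $\Phi'=P_0\cup P_2$.

Next put $m=\lfloor Ee^{sk}\rfloor$, $g_1=a_2$ and $g_2=a_1a_2$. For $i=1,2$ and $p=0,1$, let $P_p^i$ be the page of
$$(a_1,\ a_1^pa_2,\ g_i^ma_3g_i^{-m},\ a_4,\dots,a_n).$$
The length of $g_i^m$ in $x_k$ is $O(E^2e^{sk})$, and the third stick of $x_k$ has length $E^2$. So by (2.1) these pages are defined. Let $\Phi_i=P_0^i\cup P_1^i$. This is a flat.

By Lemma 2.2(2), no point of $P_1^i$ over the interior of $H$ lies in $P$. Hence $P\cap\Phi_i=P\cap P_0^i$. In the graph with basis $a$ and parameters given by $t$,
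$$|g_1^m|=2b_2+ml_2\asymp ml_2,\qquad|g_2^m|=m(1+2b_2+l_2)\asymp mb_2.$$
By (2.1), the distances from the point $t\in P$ to the points of $P_0^1$ and $P_0^2$ over $t$ are respectively
$$2\max\{0,\ s+\xi_2-\eta_3\},\qquad2\max\{0,\ s+\eta_2-\eta_3\}.$$
This gives the stated intersections. ∎

## 4. Outer Space is not coarse median

*Proof of Theorem A.* Suppose that $(\mathcal X_n,d_s)$ is quasi-isometric to a coarse median space of finite rank. By Theorem 1.3(1), $M$ has a bi-Lipschitz equivalent metric that is complete, path connected and median. By Proposition 3.1 and Lemma 1.4, its rank is at most $\nu$.

By Theorem 1.3(2), every flat is a locally finite union of $\nu$-blocks. Blocks are compact and convex, so we obtain:

$(*)$ *A flat meets any block in a finite union of boxes.*

*Step 1: a block at the boundary of $P$.* Since $P=\Phi\cap\Phi'$, it is a locally finite union of boxes. Degenerate boxes have dimension less than $\nu$, so they are nowhere dense in $P$. Therefore $P$ is a locally finite union of $\nu$-blocks.

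By invariance of domain, no point of $S$ is an interior point of one of these blocks. So $S$ is covered by a locally finite family of their facets. Some nonempty open set $U\subset S$ then lies in a single facet $F$ of a block $Q\subset P$. By invariance of domain in dimension $\nu-1$, the set $U$ is open in the relative interior of $F$.

Fix $q\in U$. Choose a half-ball $N$ about $q$ in $P$ that meets $\partial Q$ only in $U$. The set $N\setminus S$ is connected, misses $\partial Q$, and meets the interior of $Q$. So it lies in $Q$. Thus $Q$ is a neighborhood of $q$ in $P$, and $F$ coincides with $S$ near $q$.

*Step 2: a wedge at $q$.* Choose $s$ so that $\xi_2=\eta_2=\eta_3-s$ at $q$. Let $\Phi_1,\Phi_2$ be the flats of Proposition 3.2, and put
$$W=(P\cap\Phi_1)\setminus\Phi_2=\{\xi_2\le\eta_3-s<\eta_2\}.$$
Its closure is the wedge $\overline W=\{\xi_2\le\eta_3-s\le\eta_2\}$. This wedge contains $q$ and is the closure of its interior. It meets $S$ in an affine subspace of dimension $\nu-2$.

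By $(*)$, the set $W\cap Q$ is a difference of two finite unions of boxes. Its closure is therefore a finite union of boxes of $Q$, and it agrees with $\overline W$ near $q$. The degenerate boxes are nowhere dense, so $q$ lies in a nondegenerate box $R\subset\overline W\cap Q$.

Since $R$ meets the facet $F$ of $Q$, the intersection $R\cap F$ is a whole facet of $R$. So every neighborhood of $q$ in $R\cap F$ has dimension $\nu-1$. But near $q$, this set lies in $\overline W\cap S$, which has dimension $\nu-2$. This is a contradiction. ∎

The Corollary follows, since each of the spaces it mentions is quasi-isometric to a coarse median space of finite rank.

## 5. Expansion factors and products of hyperbolic spaces

We use two standard facts about a group acting by isometries on a geodesic hyperbolic space [CCMT, §3]. If it has unbounded orbits and no loxodromic elements, then its limit set is a single point. On the stabilizer of a boundary point, stable translation length is the absolute value of a homogeneous quasimorphism, the Busemann quasimorphism. The congruence argument for full irreducibility below follows Rivin [Ri].

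*Proof of Theorem B.* For $w\in A_2$, let $t_w$ send $a_n$ to $a_nw$ and fix the other generators. Extend each $\alpha\in\mathrm{Aut}(A_2)$ by the identity on $a_3,\dots,a_n$. Then $\alpha t_w\alpha^{-1}=t_{\alpha(w)}$ and $\lambda(t_w)=1$.

Let $B$ be the group of those $t_w$ whose outer class lies in $G$. Let $Q$ be the group of those $\alpha$ whose outer class lies in $G$. Assume that the first alternative of the theorem fails. Then $B$ has no loxodromic element on any $Y_i$.

*Step 1: twists with small displacement.* If $B$ has unbounded orbits on $Y_i$, then $Q$ fixes the unique limit point of $B$, because $Q$ normalizes $B$. Homogeneous quasimorphisms are bounded on commutators. So there is a constant $K$ such that every commutator in $Q$ has translation length at most $K$ on every such $Y_i$.

The image of $Q$ in $\mathrm{GL}_2(\mathbb Z)$ has finite index. The commutator of $\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\N&1\end{smallmatrix}\right)$ has trace $2+N^4$. So we may choose a commutator $q\in Q$ whose matrix has arbitrarily large spectral radius $\rho$.

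For $t_w\in B$, put $\theta_k=q^kt_wq^{-k}\in B$. On each $Y_i$ where $B$ is unbounded, $\theta_k$ moves a base point by at most $2Kk+o(k)$. On the other $Y_i$ it moves a base point a bounded amount. Hence for every fixed $g\in G$,
$$\tau(g\theta_k)\le2mKk+o(k).\tag{5.1}$$

*Step 2: choosing $g$ and $w$.* The image of $G$ in $\mathrm{GL}_n(\mathbb Z)$ contains a fixed power of every elementary matrix. So for two distinct large primes $p_1,p_2$, we can prescribe the reductions of an element of $G$ in $\mathrm{SL}_n(\mathbb F_{p_1})\times\mathrm{SL}_n(\mathbb F_{p_2})$.

Choose $g$ whose characteristic polynomial is irreducible modulo $p_1$, and has irreducible factors of degrees $n-1$ and $1$ modulo $p_2$. Multiplying by elementary matrices of level $p_1p_2$, we may also arrange that its matrix entry $g_{n1}$ is nonzero. Take $w=a_1^J$, where $p_1p_2$ divides $J$ and $t_w\in B$.

On homology, $\theta_k$ adds the vector $Jq^ke_1$ to $e_n$ and fixes the other basis vectors. So
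$$\operatorname{tr}(g\theta_k)=\operatorname{tr}g+J\,(g_{n1},g_{n2})\cdot q^ke_1.$$
The eigenlines of $q$ have irrational slope, so this has absolute value comparable to $\rho^k$. The growth rate of an automorphism is at least its spectral radius on homology. Therefore
$$\log\lambda(g\theta_k)\ge k\log\rho-O(1).\tag{5.2}$$

*Step 3: full irreducibility.* The matrix of $g\theta_k$ is congruent to that of $g$ modulo $p_1p_2$. The Galois group of its characteristic polynomial therefore contains an $n$-cycle and an $(n-1)$-cycle, and so is $2$-transitive.

If two of the eigenvalues had equal $N$-th powers, then all would, and all would have modulus one. For large $k$ the size of the trace excludes this. So every power of the matrix has irreducible characteristic polynomial. A periodic proper free factor would give a periodic proper rational subspace, so $g\theta_k$ is fully irreducible.

By (5.1) and (5.2), the ratio $\tau(g\theta_k)/\log\lambda(g\theta_k)$ has upper limit at most $2mK/\log\rho$. Letting $\rho\to\infty$ gives the required sequence.

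Finally, an equivariant quasi-isometric embedding of an orbit would make $\tau$ comparable to stable translation length for $d_s$. That length is zero for each $t_w$, and is at least $\log\lambda(\phi)$ for fully irreducible $\phi$. This contradicts what we have proved. ∎

## 6. The divergence of Outer Space is quadratic

Fix $x_0\in\mathcal X_n$. For points $y,z$ at $d_s$-distance $r$ from $x_0$, consider the infimal $d_s$-length of a path from $y$ to $z$ that avoids the $d_s$-ball of radius $\delta r$ about $x_0$. Let $\mathrm{Div}_\delta(r)$ be the supremum over $y$ and $z$. Theorem C asserts that $\mathrm{Div}_\delta(r)\asymp r^2$ as $r\to\infty$, for every sufficiently small $\delta>0$.

The next proposition gives more, since its paths also avoid the incoming balls used in [AK].

**Proposition 6.1.** *There is $C=C(n,x_0)$ such that, for large $r$, any two points $y,z$ within $d_s$-distance $r$ of $x_0$ are joined by a path of $d_s$-length at most $Cr^2$ whose points $w$ all satisfy*
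$$d(w,x_0)\ge\min\{d(y,x_0),d(z,x_0)\}-C.$$

*Proof.* Give $y$, $z$ and $x_0$ volume one. Let $\theta$ be the length of a shortest loop in $x_0$.

We use the standard geodesic from $y$ to $z$ ([FM], [BF1, §2]). It first changes the metric on $y$ to a metric $G_0$, which may vanish on a forest. It then folds $G_0$ continuously onto $z$, through graphs in Outer Space. Scale these graphs so that the folding maps are isometric on edges.

Then $\Lambda(y,G_0)=\Lambda(y,z)$ and $\Lambda(G_0,z)\leq1$, so $d_s(y,G_0)\le2r$. The graph $y$ and all graphs on the folding path have volume at most $\exp(2r)$. They have no loop shorter than $\theta\exp(-r)$.

For an edge $e$ of such a graph $G$, let $G^e$ be obtained by adding $T=\exp(4r)$ to the length of $e$. A reduced loop that crosses $e$ exactly $j$ times has length at least $j\theta\exp(-r)$. So $d_s(G,G^e)=O(r)$.

We can *switch* from $G^e$ to $G^{e'}$ along two straight segments, by first lengthening $e'$ and then shortening $e$. This has $d_s$-length $O(r)$. Since $n\ge3$, some embedded loop avoids both edges. Throughout the switch, its length is at most $\exp(-2r)$ times the volume.

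Choose graphs $G_0,\dots,G_N=z$ on the folding path, with $N=O(r)$ and $\operatorname{vol}G_{i+1}\ge\frac23\operatorname{vol}G_i$. The points of $G_{i+1}$ with more than one preimage in $G_i$ have total length at most
$$\operatorname{vol}G_i-\operatorname{vol}G_{i+1}<\operatorname{vol}G_{i+1}.$$
So some point inside an edge $e_i'$ of $G_{i+1}$ has a single preimage, lying inside an edge $e_i$ of $G_i$. Inserting a segment of length $T$ at both points gives a $1$-Lipschitz difference of markings $G_i^{e_i}\to G_{i+1}^{e'_i}$. Hence these two points of $\mathcal X_n$ are joined by a directed geodesic of length at most $1$.

Let $e$ and $e'$ be longest edges of $y$ and $z$. Our path consists of:

1. the straight segments from $y$ to $y^e$ and from $y^e$ to $G_0^e$;
2. the $N$ geodesics just constructed, joined by switches, starting at $G_0^e$ and ending at $z^{e'}$;
3. the straight segment from $z^{e'}$ to $z$.

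Its directed length is $O(r^2)$. By Corollary 1.2(1), so is its $d_s$-length.

Outside the first and last segments, every point $w$ of the path has a loop of length at most $\exp(1-2r)$ after normalization. So $d(w,x_0)\ge2r-1+\log\theta$ there.

The edge $e$ has length at least $1/3n$. Adding $u$ to it multiplies lengths of loops by at most $1+3nu$, and multiplies the volume by $1+u$. So $d(w,x_0)\ge d(y,x_0)-\log3n$ on the first segment. The last segment is treated in the same way. ∎

*Proof of Theorem C.* By Corollary 1.2(2), a point at $d_s$-distance $r$ from $x_0$ has $d(\,\cdot\,,x_0)\ge r/(A+1)-O(1)$. So Proposition 6.1 gives the upper bound for every $\delta<1/(A+1)$.

The lower bound is the argument of [AK, §6]. Let $L$ be an axis of a fully irreducible automorphism. By [AK], the projection to $L$ is coarsely Lipschitz, and outgoing balls disjoint from $L$ have projections of uniformly bounded diameter.

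Take $y,z\in L$ at $d_s$-distance $r$ from $x_0$, on opposite sides. A path between them avoiding the ball of radius $\delta r$ has a subpath whose projection crosses a segment of length $\epsilon r$ about the projection of $x_0$, and stays boundedly close to that segment. By Corollary 1.2(2), for $\epsilon$ small compared with $\delta$, every point $w$ of this subpath has $d(w,L)>\epsilon r$.

Each piece of the subpath of length $\epsilon r$ therefore has bounded projection. The number of such pieces is at least a constant times $r$, so the length is at least a constant times $r^2$. ∎
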